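# Short proofs of Esnault's theorems on degenerate fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a proper surjective morphism of smooth varieties in characteristic $0$. Esnault proved that if one smooth fibre is $\mathcal O$-acyclic, then $\operatorname{gr}_F^0H^m$ of every fibre vanishes for $m\ge1$. The known proofs rest on Kollár's torsion-freeness theorem. We give a short proof that replaces it by the classical symmetry $h^{0,p}=h^{p,0}$ and Bertini's theorem. We also give a direct proof of her companion theorem on Frobenius eigenvalues.

## 1. Statements, earlier work, and what is new

Write $X_y$ for the fibre of $f:X\to Y$ over $y$. In characteristic $0$, $H^m$ is de Rham cohomology and $F$ is Deligne's Hodge filtration. The following results are Theorems 1.1 and 2.1 of [E]. They answer two questions of Fakhruddin and Rajan [FR].

**Theorem A.** *Let $f:X\to Y$ be a proper surjective morphism of smooth irreducible varieties over a field $k$ of characteristic $0$. Suppose that for some closed point $y\in Y$ the morphism $f$ is smooth along $X_y$, the fibre $X_y$ is geometrically connected, and $\operatorname{gr}^0_FH^m(X_y)=0$ for all $m\geq1$. Then*
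$$\operatorname{gr}^0_FH^m\big((X_z)_{\rm red}\big)=0\qquad\text{for all closed points }z\in Y\text{ and all }m\ge1 .$$

**Theorem B.** *Let $f:X\to Y$ be a proper surjective morphism of smooth irreducible varieties over $k=\mathbb F_q$, and let $\ell\nmid q$ be a prime. Suppose that $CH_0(X\times_Y\overline{k(X)})_{\mathbb Q}=\mathbb Q$. Then for all $z\in Y(k)$ and $m\ge1$, the eigenvalues of the geometric Frobenius on $H^m(X_z\otimes\bar k,\mathbb Q_\ell)$ are divisible by $q$ as algebraic integers.*

**The connectedness hypothesis.** Connectedness of $X_y$ is left implicit in [E, Theorem 1.1]. It is automatic in the application made there, and it cannot be dropped. Indeed, let $X$ be the blow-up of the cone $u^3+v^3+w^3=0$ at its vertex, and map it to $Y=\mathbb A^2_{\mathbb C}$ by $(u,v)$. The general fibre consists of three points, but the reduced fibre over the origin is an elliptic curve.

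### Earlier proofs

Esnault's proof of Theorem A first obtains $R^mf_*\mathcal O_X=0$ from Kollár's torsion-freeness theorem for the sheaves $R^if_*\omega_X$ (see [Ko, Theorems 2.1 and 7.1]). It then passes to the scheme-theoretic fibre by a Koszul resolution. It concludes with a surjectivity theorem from her earlier work, which compares the cohomology of an ideal sheaf with $\operatorname{gr}_F^0$ of relative cohomology.

The most general version I know is Burke's [Bu, Theorem F], for projective morphisms. It allows rational singularities and treats preimages of subvarieties. Its proof combines Kollár's theorem with mixed Hodge modules.

Esnault's proof of Theorem B uses both the main theorem of [FR] and its proof, together with Deligne's integrality theorem, Artin vanishing and the Lefschetz trace formula.

### What is new

The contribution lies in the proofs, chiefly that of Theorem A.

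* **Theorem A is proved without any torsion-freeness, injectivity or Kodaira-type vanishing theorem.** We also use no duality, covering trick, variation of Hodge structure or Hodge module. The only theorem of Hodge theory used is the Hodge decomposition for smooth proper varieties. For the singular fibre we need only the definition of $F^1$, so the Koszul resolution and the surjectivity theorem disappear as well.
* **Theorem B is proved directly on the fibre.** We use neither the theorem of [FR], nor its calculus of composed correspondences, nor Artin vanishing, nor the trace formula.

Several ingredients have precedents. Lemma 1 is classical for birational morphisms and familiar for rationally connected fibrations. Cutting by hyperplanes to reach a sheaf with finite support is a standard device. Lemma 2 is, as a statement, due to Kollár. Our point is that these two elementary ingredients already prove it, an argument I have not seen in the literature. The idea of Lemma 3 goes back to Du Bois and Jarraud [DJ], and is used for resolutions of rational singularities in [Na, Lemma 1.2].

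In §3, the decomposition of the diagonal is Bloch's [Bl]. Its relative form and the use of alterations follow [FR]. That relative correspondences act on fibres is part of the theory of Corti and Hanamura [CH], whose relevance is suggested in [FR, §4]. We write down the one action needed.

## 2. Proof of Theorem A

We use the standard foundations: resolution of singularities, Nagata compactification, Bertini's theorem, semicontinuity, and coherence and GAGA for proper direct images [SGA1, XII, 4.2]. From Hodge theory we use one theorem and one definition.

**(H1) Hodge decomposition.** For a smooth proper complex variety $V$, one has $\operatorname{gr}^0_FH^p(V)=H^p(V,\mathcal O_V)$. Complex conjugation identifies this space with $H^0(V,\Omega^p_V)$, functorially in $V$. (For non-projective $V$ see [D1, 5.3].)

**(H2) Definition of $F^1$** [D2, §8]. Let $Z$ be a proper complex variety, and let $Z_\bullet\to Z$ be a proper hypercovering by smooth varieties. Then $H^m(Z,\mathbb C)=\mathbb H^m(Z_\bullet,\Omega^\bullet)=F^0$, and $F^1$ is the image of $\mathbb H^m(Z_\bullet,\Omega^{\ge1})$. Equivalently,
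$$F^1H^m(Z,\mathbb C)=\ker\big(H^m(Z,\mathbb C)\to H^m(Z_\bullet,\mathcal O)\big).$$

For the induction we allow disconnected varieties. Call a proper morphism $f:X\to Y$ of smooth varieties **good** if there is a dense open set $U\subset Y$ such that

* $f^{-1}(U)$ is dense in $X$ and smooth over $U$;
* for all $u\in U$, one has $H^0(X_u,\mathcal O)=k(u)$ and $H^m(X_u,\mathcal O)=0$ for $m\ge1$.

A good morphism is surjective.

**Reductions.** The morphism in Theorem A is good, by (H1) and semicontinuity near $y$. Goodness and the vanishing to be proved are unaffected by extension of the ground field. Descending the data to a finitely generated field and embedding that field in $\mathbb C$, we may assume $k=\mathbb C$.

Replace $Y$ by an affine neighbourhood of $z$ and choose a smooth projective compactification $\bar Y$. By Nagata and Hironaka, $f$ extends to a proper morphism $\bar f:\bar X\to\bar Y$, with $\bar X$ smooth and $X$ dense in $\bar X$. Since $f$ is proper, $\bar f^{-1}(Y)=X$. So $\bar f$ is good and has the same fibre over $z$.

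*From now on $f:X\to Y$ is good, $k=\mathbb C$, and $Y$ is projective.*

**Lemma 1.** *The map $f^*:H^p(Y,\mathcal O_Y)\to H^p(X,\mathcal O_X)$ is bijective for all $p$.*

*Proof.* By (H1) it suffices to show that $f^*:H^0(Y,\Omega_Y^p)\to H^0(X,\Omega^p_X)$ is bijective. It is injective because $f$ is smooth and surjective over $U$.

Let $\omega$ be a $p$-form on $X$. By (H1), the fibres over $U$ carry no nonzero forms of positive degree. So over $U$ we have $f_*\mathcal O_X=\mathcal O_Y$ and $f_*\Omega^j_{X/Y}=0$ for $j\geq1$. Over $U$, the bundle $\Omega^p_X/f^*\Omega^p_Y$ has a filtration with quotients $f^*\Omega_Y^{p-j}\otimes\Omega^j_{X/Y}$ for $j\ge1$, so its direct image is zero. Hence $\omega=f^*\eta$ on $f^{-1}(U)$ for a $p$-form $\eta$ on $U$.

It remains to show that $\eta$ has no pole along any prime divisor $D\subset Y$. Choose a component of the divisor $f^{-1}(D)$ that dominates $D$. At a general point, this component is smooth over $D$. So there are local analytic coordinates in which $D=\{y_1=0\}$ and
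$$f(x_1,\dots,x_n)=(x_1^e,x_2,\dots,x_a),\qquad e\geq 1.$$
Write $\eta=\sum g_I\,dy_I$. The coefficient of $dx_I$ in $f^*\eta$ is $g_I\circ f$ or $e\,x_1^{e-1}(g_I\circ f)$. If $g_I$ had a pole along $D$, this coefficient would have order at most $(e-1)-e<0$ along $x_1=0$. This is impossible, because $\omega$ is regular. ∎

**Lemma 2.** *The map $\mathcal O_Y\to Rf_*\mathcal O_X$ is a quasi-isomorphism. In particular $R^mf_*\mathcal O_X=0$ for $m\geq1$.*

*Proof.* Let $C$ be its cone. This is a bounded complex with coherent cohomology sheaves $\mathcal H^m(C)$, and Lemma 1 says that $\mathbb H^*(Y,C)=0$. We prove $C=0$ by induction on $\dim Y$, starting from $Y=\emptyset$.

Let $H\subset Y$ be a general hyperplane section. By Bertini's theorem, $H$ and $X_H=f^{-1}(H)$ are smooth divisors, possibly empty. They contain no irreducible component of $Y\setminus U$ and $X\setminus f^{-1}(U)$ respectively. So $X_H\to H$ is good, with open set $U\cap H$.

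By the projection formula, $C\otimes^L\mathcal O_H$ is the cone of $\mathcal O_H\to Rf_*\mathcal O_{X_H}$, which is zero by induction. Thus a local equation of $H$ acts bijectively on each $\mathcal H^m(C)$. By Nakayama's lemma, the support of $\mathcal H^m(C)$ misses $H$. A projective variety that misses a hyperplane is finite, so every $\mathcal H^m(C)$ has finite support.

These sheaves therefore have no higher cohomology, and
$$H^0(Y,\mathcal H^m(C))=\mathbb H^m(Y,C)=0 .$$
A sheaf with finite support and no nonzero global section is zero. Hence $C=0$. ∎

**Lemma 3.** *Let $Z=(X_z)_{\rm red}$. If $R^mf_*\mathcal O_X=0$, then $\operatorname{gr}^0_FH^m(Z,\mathbb C)=0$.*

*Proof.* Work in the analytic topology, and let $B$ run over the open neighbourhoods of $z$. The inclusion $\mathbb C\subset\mathcal O$ and pull-back along $Z_\bullet\to Z\to f^{-1}(B)$ give a commutative square
$$\begin{array}{ccc}
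\varinjlim_B H^m(f^{-1}(B),\mathbb C)&\longrightarrow&\varinjlim_B H^m(f^{-1}(B),\mathcal O)\\
\downarrow&&\downarrow\\
H^m(Z,\mathbb C)&\longrightarrow&H^m(Z_\bullet,\mathcal O).
\end{array}$$
The left arrow is bijective because $f$ is proper. The upper right group is the stalk at $z$ of the analytic sheaf $R^mf_*\mathcal O_X$, which vanishes by GAGA. So the bottom arrow is zero. By (H2), $F^1H^m(Z,\mathbb C)=H^m(Z,\mathbb C)$. ∎

Lemmas 2 and 3 prove Theorem A. ∎

## 3. Proof of Theorem B

Here $H^*$ and $H_*$ denote étale cohomology and Borel–Moore homology over $\bar k$, with coefficients in $\overline{\mathbb Q}_\ell$. Tate twists are written only where Frobenius matters. Put $n=\dim X$, $a=\dim Y$ and $Z=X_z$.

We use four general facts. All four already underlie [FR], and hence the original proof.

**(E1) Cap products and cycle classes** (see [La], [Fu, Chapter 19], and the summary in [FR, §2.2]). For $S\subset V$ closed, there are cap products $H^i_S(V)\times H_j(V)\to H_{j-i}(S)$. They are compatible with cup products and satisfy the projection formula for proper maps. One has $H_j(V)=0$ for $j>2\dim V$. The cycle map $\operatorname{cl}:CH_r(V)\to H_{2r}(V)$ commutes with proper push-forward. For $V$ of pure dimension and $h:V\to Y\times Y$, the refined intersection with the diagonal satisfies
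$$\operatorname{cl}(\Delta_Y^![V])=h^*\delta\cap[V],$$
where $\delta\in H^{2a}_{\Delta_Y}(Y\times Y)$ is the class of the diagonal.

**(E2) Poincaré duality.** Let $T$ be smooth of pure dimension $t$, and let $S\subset T$ be closed and proper over $k$. Cap product with $[T]$ is a Frobenius-equivariant isomorphism
$$H_S^{2t-j}(T)(t)\cong H_j(S)=H^j(S)^\vee .$$

**(E3) Integrality** [D3, 5.5.3]. The Frobenius eigenvalues on the cohomology of a proper $k$-scheme are algebraic integers.

**(E4) Alterations** [dJ, 4.1]. Every integral $k$-variety is the image of a smooth integral $k$-variety under a proper, generically finite morphism.

Suppose that $m\geq1$ and that some eigenvalue $\lambda$ on $H^m(Z)$ is not divisible by $q$. By (E2) there is an eigenvector $\alpha\in H^{2n-m}_Z(X)$ with eigenvalue $q^n/\lambda$, and $\alpha\cap[X]\ne0$.

Let $P=X\times_YX$, with projections $p_1,p_2$. Since $p_1^{-1}(Z)=Z\times Z$, we can define a linear map
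$$\Phi:CH_n(P)_{\mathbb Q}\to H_m(Z),\qquad \Phi(\gamma)=p_{2*}\big(p_1^*\alpha\cap\operatorname{cl}(\gamma)\big).$$
Then $\Phi([\Delta_X])=\alpha\cap[X]\neq0$. We reach a contradiction by decomposing the diagonal into cycles that $\Phi$ kills.

**Step 1: the decomposition.** Choose a closed point of the generic fibre of $f$, of degree $e$ say, and let $W\subset X$ be its closure. Then $\dim W=a$. Let $h:X\times W\to Y\times Y$ be induced by $f\times f$, and put
$$\gamma_0=\Delta_Y^![X\times W]\in CH_n(X\times_YW).$$
We also regard $\gamma_0$ as a class on $P$. Over a dense open subset of $Y$ where $X$ and $W$ are flat, it is simply $[X\times_YW]$.

Let $K=k(X)$. The generic fibre of $p_1$ is $X_K=X\times_Y\operatorname{Spec}K$. Both $e[\Delta_X]$ and $\gamma_0$ restrict to zero-cycles of degree $e$ on $X_K$. By hypothesis these agree in $CH_0(X_{\bar K})_{\mathbb Q}$, and hence, by taking norms, in $CH_0(X_K)_{\mathbb Q}$. The localization sequence now gives
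$$e[\Delta_X]=\gamma_0+\sum_i c_i[\Gamma_i]\quad\text{in }CH_n(P)_{\mathbb Q},$$
where each $\Gamma_i$ is integral and $p_1(\Gamma_i)\ne X$.

**Step 2: $\Phi([\Gamma_i])=0$.** By (E4), choose an alteration $T\to p_1(\Gamma_i)$ with $T$ smooth of dimension $t<n$. The fibre $T_z$ is proper. By (E2) and (E3), every eigenvalue on $H^*_{T_z}(T)$ has the form $q^t/\mu$ with $\mu$ an algebraic integer. None of these equals $q^n/\lambda$, since that would give $\lambda=q^{n-t}\mu$. So $\alpha$ pulls back to zero in $H^*_{T_z}(T)$.

Let $\Gamma'$ be the closure in $\Gamma_i\times_XT$ of a closed point of the generic fibre over $\Gamma_i$. The map $\Gamma'\to\Gamma_i$ is proper and generically finite, of some degree $r>0$. The pull-back of $p_1^*\alpha$ to $H^*_{\Gamma'_z}(\Gamma')$ factors through $H^*_{T_z}(T)$, so it is zero. The projection formula gives $r\,\Phi([\Gamma_i])=0$.

**Step 3: $\Phi(\gamma_0)=0$.** Write $p_1,p_2$ also for the projections of $X\times W$, and put
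$$\xi=p_1^*\alpha\cap[X\times W]\in H_{2a+m}(Z\times W).$$
By (E1), $p_1^*\alpha\cap\operatorname{cl}(\gamma_0)=h^*\delta\cap\xi$. On $Z\times W$ we have $h=s\circ p_2$, where $s(w)=(z,f(w))$. Apply the projection formula to the proper map $p_2:Z\times W\to W$. It shows that $\Phi(\gamma_0)$ is the image in $H_m(Z)$ of
$$s^*\delta\cap p_{2*}\xi\in H_m(W_z).$$
But $p_{2*}\xi$ lies in $H_{2a+m}(W)$, which is zero because $\dim W=a$ and $m\geq1$.

The three steps give $e\,\Phi([\Delta_X])=0$, a contradiction. This proves Theorem B. ∎
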